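\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{geometry}
\renewcommand\phi\varphi

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\title[The discrepancy of some normal numbers]{The discrepancy of normal numbers generated by arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{abstract}
Fix a base $g\ge2$, and let $f$ be a composition of Euler's function $\phi$, the sum-of-divisors function $\sigma$, and Carmichael's function $\lambda$. Pollack and Vandehey proved that
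\[ 0.f(1)f(2)f(3)\dots \]
is $g$-normal. We find an asymptotic formula for the discrepancy of this number, for every $f$ and every $g$. For example, if $f$ is the $j$th iterate of $\phi$ and $g=10$, then the discrepancy of the first $N$ digits is asymptotic to $\frac{5\log 10}{16\cdot j!}(\log\log N)^j/\log N$. The main term comes from the trailing zeros of the values $f(n)$; once these are deleted, the discrepancy is $O(1/\log N)$. We also prove normality, with a rate, when the inputs are restricted to any set having at least $x^{1-1/(\log\log x)^C}$ elements up to $x$, where $C$ depends on $f$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $g\ge 2$. A real number $\alpha$ is \emph{$g$-normal} when each word of length $k$ has limiting frequency $g^{-k}$ among its base $g$ digits. Equivalently, the \emph{discrepancy}
\[ D_N(\alpha):=\sup_{I}\left|\frac{\#\{0\le i<N:\{g^i\alpha\}\in I\}}{N}-|I|\right| \]
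tends to $0$, where $I$ runs over the intervals $[a,b)\subset[0,1)$.

The classical examples of normal numbers are concatenations. Champernowne \cite{champernowne} treated $0.123456789101112\ldots$, and Copeland and Erd\H{o}s \cite{CE} showed that one may keep only the members of any set having $x^{1-o(1)}$ elements up to $x$. For concatenations of polynomial values, the speed of convergence is also understood. Schiffer \cite{schiffer} proved that the discrepancy is $O(1/\log N)$ and that this cannot be improved. See Nakai and Shiokawa \cite{NS92,NS97} for real polynomials and prime arguments, and Becher and Graus \cite{BG} for an elementary treatment of Champernowne's number.

Pollack and Vandehey \cite{PV} replaced polynomials by functions that depend on the factorization of $n$. Let $\phi$, $\sigma$, and $\lambda$ be Euler's function, the sum-of-divisors function, and Carmichael's function. Throughout the paper,
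\[ f=f_j\circ\dots\circ f_2\circ f_1,\qquad\text{where $j\ge1$ and each } f_i\in\{\phi,\sigma,\lambda\}. \]
Note that $f_1$ is applied first. The following is \cite[Theorem 2]{PV}, together with the remark after its proof.

\begin{thmA}
The numbers $\alpha_f:=0.f(1)f(2)f(3)\ldots$ and $0.f(2)f(3)f(5)\ldots$ are $g$-normal. More generally, the inputs may run over any set that, for some fixed $B$, has more than $x/(\log x)^B$ elements up to $x$ for all large $x$.
\end{thmA}

Theorem A is qualitative, and we know of no estimate for $D_N(\alpha_f)$ in the literature. One should not expect Schiffer's bound to hold, since $f(n)$ tends to be divisible by a large power of $g$. Our first theorem says that this is the only obstruction.

\begin{df}
For a positive integer $m$, let $z(m)$ be the number of trailing zeros of $m$ in base $g$, and let $m^*:=m/g^{z(m)}$. Put $Z(x):=\sum_{n\le x}z(f(n))$.
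\end{df}

\begin{thm}\label{thm:zeros}
The number $\alpha_f^*:=0.f(1)^*f(2)^*f(3)^*\ldots$ satisfies
\[ D_N(\alpha_f^*)\ll \frac1{\log N}. \]
Moreover, suppose that the $N$th digit of $\alpha_f$ belongs to the block $f(x)$. Then a word $\w$ of length $k$ occurs
\begin{equation}\label{eq:second}
\frac N{g^k}+\left(\one_{\w=00\cdots0}-\frac1{g^k}\right)Z(x)+O_k\left(\frac N{\log N}\right)
\end{equation}
times among the first $N$ digits of $\alpha_f$.
\end{thm}

Evaluating $Z(x)$ leads to our main result, which gives the exact rate of convergence for $\alpha_f$ in Theorem A. Let $q_g$ be the largest prime power dividing $g$, and let
\[ \kappa_g:=\min_{\ell^e\parallel g}\frac{\ell}{e(\ell-1)^2}\qquad(\ell\text{ prime}). \]

\begin{thm}\label{thm:main}
Let $r$ be the largest index with $f_r\ne\lambda$, and let $r=0$ if there is none. As $N\to\infty$,
\[
D_N(\alpha_f)\sim
\begin{cases}
\displaystyle \frac{\kappa_g\log g}{r!}\cdot\frac{(\log\log N)^r}{\log N}&\text{if } r\ge1,\\[3ex]
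\displaystyle \frac{j\log g}{\log q_g}\cdot\frac{\log\log\log N}{\log N}&\text{if } r=0.
\end{cases}
\]
\end{thm}

Thus the decimal $0.112242646410412\ldots$ built from $\phi$ has discrepancy asymptotic to $\frac{5\log10}{16}\log\log N/\log N$.

We also strengthen the other assertions of Theorem A. Here we supply a rate and allow much sparser sets of inputs.

\begin{thm}\label{thm:sparse}
Let $\Ss=\{s_1<s_2<\dots\}$ be a set of positive integers, and write $\#\Ss\cap[1,x]=x\exp(-T_0(x))$. Suppose that
\[ T_0(x)=o\left(\frac{\log x}{(\log\log x)^{3j+5}}\right). \]
Then $\alpha_{f,\Ss}:=0.f(s_1)f(s_2)\ldots$ is $g$-normal. If $N$ is large and the $N$th digit belongs to the block $f(x)$, where $x\in\Ss$, then
\[ D_N(\alpha_{f,\Ss})\ll(\log\log x)^{(3j+5)/2}\left(\frac{T_0(x)+(\log\log x)^2}{\log x}\right)^{1/2}. \]
\end{thm}

When $\Ss$ is the set of primes, the bound is $(\log N)^{-1/2+o(1)}$. The exponent $1/2$ is best possible for general sets of that size, but we have not determined the true order for the primes themselves.

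The proof of Theorem A shows that $f(n)$ seldom lies in a sparse set of integers with badly distributed digits. A quantitative form of that idea gives Theorem \ref{thm:sparse}. It cannot give Theorem \ref{thm:zeros}: the digit counts of a single value $f(n)$ should be off by about $\sqrt{\log n}$, and we need these errors to cancel down to $O(1)$ on average. To find the cancellation, we follow the two largest prime factors of $n$ through the composition. This sorts most $n$ into families on which $f(n)^*=Mtu$, with $M$ fixed and $t,u$ prime. The variables $t$ and $u$ are subject to prime tuple conditions, so we cannot count the members of a family. However, bilinear estimates need only upper bounds for these counts, and the upper bound sieve turns out to lose just a constant factor in total.

We prove Theorem \ref{thm:sparse} in \S\ref{sec:CE}. The families are constructed, and $Z(x)$ is evaluated, in \S\ref{sec:arith}. Theorems \ref{thm:zeros} and \ref{thm:main} are proved in \S\ref{sec:proofs}. In \S\ref{sec:closing} we discuss the limits of Theorem \ref{thm:sparse}.

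\subsection*{Notation}
The letters $p,q,\ell,\varpi$ denote primes. We write $P(m)$ for the largest prime factor of $m$ (with $P(1)=1$), $v_q(m)$ for the exponent of $q$ in $m$, and $\Omega(m)=\sum_qv_q(m)$. The number of base $g$ digits of $m$ is $L(m)$, and $\nu(m;\w)$ counts the occurrences of $\w$ among them. We put $e(t)=\exp(2\pi it)$. Logarithms are natural, $x$ is always large, and
\[ \xi:=\log\log x. \]
Implied constants may depend on $g$ and $f$. Let $F_0(n)=n$ and $F_i=f_i\circ F_{i-1}$. Define $\epsilon_i=\pm1$ by $f_i(p)=p+\epsilon_i$. Since $\sigma(m)\le m(1+\log m)$, any composition of at most $j$ of the functions $\phi,\sigma,\lambda$ is bounded by $x^2$ on $[1,x]$.

\section{A quantitative Copeland--Erd\H{o}s argument}\label{sec:CE}

Fix an interval $I\subset[0,1)$; all estimates will be uniform in $I$. For a positive integer $m$ and $\theta\in[0,1)$, put
\[ \delta(m,\theta):=\sum_{s=1}^{L(m)}\left(\one_I\left(\left\{\frac{m+\theta}{g^s}\right\}\right)-|I|\right). \]
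Suppose that $\alpha=0.m_1m_2\ldots$ is a concatenation whose digits are not eventually all $g-1$, and let $\theta_k=0.m_{k+1}m_{k+2}\ldots$. If the $N$th digit belongs to $m_n$, then
\begin{equation}\label{eq:blocks}
\#\{0\le i<N:\{g^i\alpha\}\in I\}-N|I|=\sum_{k\le n}\delta(m_k,\theta_k)+O(L(m_n)).
\end{equation}

For a set $\B$ of positive integers, write $R(\B):=\sum_{b\in\B}1/b$. Our first lemma sharpens the result of Pollack and Vandehey that thin sets have thin preimages \cite[Lemma 8]{PV}, and its proof follows their outline. We use their Lemma 6: for $a\in\{\phi,\sigma,\lambda\}$ and $t\ge1$,
\begin{equation}\label{eq:PV}
\#\{n\le t: b\mid a(n)\}\le\frac tb\left(8\,\Omega(b)\max\{1,\log t\}^2\right)^{\Omega(b)}.
\end{equation}

\begin{lem}\label{lem:preimage}
Suppose that $\xi^2\le T\le\log x$ and $R(\B)\le\exp(-T\xi^{3j})$. Let $F$ be the identity or a composition of at most $j$ of the functions $\phi,\sigma,\lambda$. Then $F(n)$ has a divisor in $\B$ for at most $x\exp(-T)$ integers $n\le x$.
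\end{lem}

\begin{proof}
The case of the identity is trivial. The others follow by iterating this claim: if $\xi^2\le T\le(\log x)^2$ and $R(\B)\le\exp(-T\xi^3)$, then the $n\le x^2$ for which $a(n)$ has a divisor in $\B$ have reciprocal sum at most $\exp(-T)$. As $\lambda(n)\mid\phi(n)$, we may assume that $a\in\{\phi,\sigma\}$.

Put $K=3T\xi$. By \eqref{eq:PV} and partial summation, the $b\in\B$ with $\Omega(b)\le K$ account for a reciprocal sum of at most $\exp(O(T\xi^2))R(\B)\le\frac12\exp(-T)$. The remaining $n$ have $\Omega(a(n))>K$. With $\eta=1+1/\xi$, their reciprocal sum is at most
\begin{equation}\label{eq:rankin}
\eta^{-K}\sum_{n\le x^2}\frac{\eta^{\Omega(a(n))}}n\le\exp\Bigg(-2T+\sum_{p^k\le x^2}\frac{\eta^{\Omega(a(p^k))}}{p^k}\Bigg).
\end{equation}
The terms with $\Omega(a(p^k))\le12\xi$ contribute $O(\xi)$ to the last sum. For the others, note that $m=a(p^k)\le2p^k$ and that each $m$ arises at most once for each $k$. Since $\eta\le6/5$, these terms contribute
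\[ \ll(\log x)(4/5)^{12\xi}\sum_{m\le2x^2}\frac{(3/2)^{\Omega(m)}}m\ll(\log x)^{5/2-12\log(5/4)}\ll1. \]
So \eqref{eq:rankin} is also at most $\frac12\exp(-T)$.
\end{proof}

\begin{lem}\label{lem:digits}
Let $\xi^2\le T\le\log x$. For all but at most $x\exp(-T)$ integers $n\le x$, we have
\[ z(f(n))+|\delta(f(n),\theta)|+|\delta(f(n)^*,\theta)|\ll\xi^{(3j+5)/2}(T\log x)^{1/2} \]
for every $I$ and $\theta$.
\end{lem}

\begin{proof}
Put $K=\lceil2\xi\rceil$, so that $g^{-K}\le1/\log x$, and put $\Delta=(T\xi^{3j+3}\log x)^{1/2}$. Let $\B$ be the set of $m\le x^2$ such that $|\nu(m;\w)-g^{-k}L(m)|>\Delta$ for some word $\w$ of length $k\le K$.

In a random string of $L\ll\log x$ digits, the number of occurrences of $\w$ has mean within $K$ of $g^{-k}L$. Altering one digit changes this number by at most $K$. By the bounded differences inequality \cite{mcdiarmid}, it differs from its mean by more than $\Delta/2$ with probability at most $2\exp(-\Delta^2/(2LK^2))$. Here $\Delta^2/(LK^2)\gg T\xi^{3j+1}$. Summing over the $(\log x)^{O(1)}$ choices of $L$ and $\w$ gives $R(\B)\le\exp(-T\xi^{3j})$. By Lemma \ref{lem:preimage}, we may assume that $m=f(n)\notin\B$.

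Taking $\w$ to consist of $K$ zeros shows that $z(m)\ll\Delta$. Hence $\delta(m,\theta)$ and $\delta(m^*,\theta)$ are $O(\Delta)$ whenever $I=[c/g^k,(c+1)/g^k)$ with $k\le K$. An interval whose endpoints are multiples of $g^{-K}$ is a disjoint union of $O(K)$ such intervals. Rounding the endpoints of a general $I$ inward and outward, we obtain the bound $O(K\Delta+g^{-K}\log x)=O(\xi\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $S=\#\Ss\cap[1,x]$ and $T=T_0(x)+\xi^2$. Then $x\exp(-T)\le S/\log x$ and $\sqrt x=o(S)$.

We first check that $f(n)$ is usually large. Suppose that $\sqrt x<n\le x$ but $f(n)<x^{2^{-j-1}}$. Then for some $i$, the number $m=F_{i-1}(n)$ satisfies $m\ge x^{2^{-j}}$ and $f_i(m)<m^{1/2}$. This forces $f_i=\lambda$. Since $\phi(m)$ and $\lambda(m)$ have the same prime divisors, $\phi(m)$ has a squarefull divisor of size at least $\phi(m)/\lambda(m)>x^c$, where $c=2^{-j}/3$. The squarefull numbers exceeding $x^c$ have reciprocal sum $O(x^{-c/2})$, which is less than $\exp(-T\xi^{3j})$. By Lemma \ref{lem:preimage}, there are only $O(S/\log x)$ such $n$. It follows that $N\gg S\log x$.

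The bound in Lemma \ref{lem:digits} is $o(\log x)$. So for most $n\in\Ss\cap[1,x]$, both $f(n)$ and $f(n)^*$ contain the digit $0$. This justifies the use of \eqref{eq:blocks}, here and (taking $\Ss=\mathbb N$) in \S\ref{sec:proofs}. Each exception in Lemma \ref{lem:digits} contributes $O(\log x)$ to \eqref{eq:blocks}, and so
\[ ND_N(\alpha_{f,\Ss})\ll S\,\xi^{(3j+5)/2}(T\log x)^{1/2}. \]
Dividing by $N$ completes the proof.
\end{proof}

\section{Arithmetic groundwork}\label{sec:arith}

\subsection{Chains of primes}
We use the standard estimate \cite[Chapter III.5]{tenenbaum}
\begin{equation}\label{eq:smooth}
\#\{m\le t:P(m)\le u\}\ll t\exp\left(-\frac{\log t}{2\log u}\right)\qquad(t\ge1,\ u\ge2).
\end{equation}
For $0\le i\le j$ put $y_i=\exp((\log x)^{3^{-i-1}})$, and let $y=y_j$.

\begin{df}
Starting from a prime $p_0=p$, define $p_i=P(p_{i-1}+\epsilon_i)$ for as long as $p_{i-1}>y$ and $i\le j$. Call $p$ \emph{admissible} if $p_0,\dots,p_j$ are defined and exceed $y$. In that case the \emph{type} of $p$ is $\tau=(a_1,\dots,a_j;X)$, where $a_i=(p_{i-1}+\epsilon_i)/p_i$ and $X$ is the power of $2$ with $X\le p_j<2X$. We write $\Pp_\tau$ for the set of values of $p_j$ as $p$ runs over the primes of type $\tau$.
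\end{df}

Chains of this kind were studied by Ford, Konyagin, and Luca \cite{FKL}, who also combined the sieve with an average of the singular series. We consider only types that actually occur. Every $a_i$ is then even. With $|\tau|:=a_1\cdots a_jX$, a prime $p$ of type $\tau$ satisfies $|\tau|/2\le p\le3|\tau|$.

Define linear forms by $\Lambda_j(t)=t$ and $\Lambda_{i-1}=a_i\Lambda_i-\epsilon_i$, so that $p_i=\Lambda_i(p_j)$. For $0\le i<k\le j$, we have $\Lambda_i=a_{i+1}\cdots a_k\Lambda_k-B_{ik}$, where
\[ B_{ik}=\epsilon_{i+1}+a_{i+1}\epsilon_{i+2}+\dots+a_{i+1}\cdots a_{k-1}\epsilon_k. \]
Each $B_{ik}$ is odd, and so nonzero. Put
\[ \Pi=g\prod_ia_i\prod_{i<k}|B_{ik}|,\qquad W(\tau)=\left(\frac\Pi{\phi(\Pi)}\right)^{j+1}\frac X{(\log X)^{j+1}}. \]

\begin{lem}\label{lem:sieve}
Let $d$ divide a power of $g$, and let $J$ be an interval with $|J|/d\ge X^{1/2}$. Then each residue class modulo $d$ contains $O(W(\tau)|J|/(dX))$ elements of $\Pp_\tau\cap J$.
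\end{lem}

\begin{proof}
If $\varpi\nmid\Pi$, then $\varpi\nmid d$, and the forms $\Lambda_0,\dots,\Lambda_j$ have $j+1$ distinct roots modulo $\varpi$. The elements of $\Pp_\tau$ avoid these roots when $\varpi\le X^{1/4}$. By the upper bound sieve \cite[Theorem 2.2]{HR}, the count is
\[ \ll\frac{|J|}d\prod_{\substack{j+1<\varpi\le X^{1/4}\\ \varpi\nmid\Pi}}\left(1-\frac{j+1}\varpi\right)\ll\frac{|J|}{d}\cdot\frac{W(\tau)}X.\qedhere \]
\end{proof}

On average over $\tau$, this bound has the right order of magnitude.

\begin{lem}\label{lem:weights}
For $U\ge2$, we have $\sum_{U\le|\tau|<2U}W(\tau)\ll U/\log U$.
\end{lem}

\begin{proof}
The sum is empty unless $U>y/2$. Sort the types into boxes by fixing $X$ and powers $A_i$ of $2$ with $A_i\le a_i<2A_i$. As $A_1\cdots A_jX\asymp U$, there are $O((\log U)^j)$ boxes.

Fix a box and put $U_i=A_{i+1}\cdots A_jX$, so that $U_0\asymp U$ and $U_j=X$. A type in the box has $P(a_i)\le p_i\ll U_i$. By \eqref{eq:smooth}, the proportion of $a_i\in[A_i,2A_i)$ with this property is
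\[ \ll\left(1+\frac{\log A_i}{\log U_i}\right)^{-2j-2}=\left(\frac{\log U_i}{\log U_{i-1}}\right)^{2j+2}. \]
So the types make up a proportion $O((\log X/\log U)^{2j+2})$ of the integer points in the box. By the Cauchy--Schwarz inequality, the box contributes
\[ \ll\frac{U\,\mathfrak M^{1/2}}{(\log U)^{j+1}},\qquad\text{where}\quad\mathfrak M=\frac1{A_1\cdots A_j}\sum_{\tau\text{ in the box}}\left(\frac\Pi{\phi(\Pi)}\right)^{2j+2}. \]
Since $1\le\Pi\le U^{O(1)}$, the primes $\varpi\mid\Pi$ exceeding $(\log U)^{1/3}$ have bounded reciprocal sum. Hence
\begin{equation}\label{eq:singular}
\frac\Pi{\phi(\Pi)}\ll\prod_{\substack{\varpi\mid\Pi\\ \varpi\le(\log U)^{1/3}}}\left(1+\frac1\varpi\right)\ll\log\log U.
\end{equation}
There are $O((\log U)^{j-1/2})$ boxes in which some $A_i\le\exp(\sqrt{\log U})$, and by \eqref{eq:singular} their total contribution is acceptable.

For the other boxes, regard the product in \eqref{eq:singular} as a function on $\mathbb Z^j$. It is periodic in each $a_i$, with period $\exp(O((\log U)^{1/3}))\le A_i$. Up to sign, $\Pi$ is a polynomial of bounded degree in the $a_i$, and this polynomial is nonzero modulo every $\varpi\nmid g$. Thus $\varpi\mid\Pi$ for a proportion $O(1/\varpi)$ of the residue classes. The Chinese remainder theorem gives $\mathfrak M\ll\prod_\varpi(1+O(\varpi^{-2}))\ll1$, and the lemma follows.
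\end{proof}

\begin{df}
Let $\A$ be the set of $n\le x$ of the form $n=mpq$, where $p>q>P(m)$ and $p,q$ are admissible. A \emph{cell} is a nonempty subset of $\A$ obtained by fixing $m$, the type $\tau=(a_1,\dots,a_j;X)$ of $p$, and the type $\tau'=(b_1,\dots,b_j;Y)$ of $q$. Its \emph{weight} is $W=W(\tau)W(\tau')$.
\end{df}

\begin{lem}\label{lem:cells}
The sum of the weights of all cells is $O(x)$.
\end{lem}

\begin{proof}
Given a cell, let $U,U'$ be the powers of $2$ with $U\le|\tau|<2U$ and $U'\le|\tau'|<2U'$. Then $mUU'\le4x$, $U'<12U$, and $P(m)<6U'$. By Lemma \ref{lem:weights}, the cells with a given triple $(m,U,U')$ have total weight $O(UU'/(\log U\log U'))$. Up to a constant, this is the number of products $mp'q'$ with primes $p'\in(256U,512U]$ and $q'\in(8U',16U']$. These products are at most $2^{15}x$. Since $p'>q'>P(m)$, each of them determines $p'$, $q'$, and the triple.
\end{proof}

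Put $Q=(\log x)^{4j+14}$. We call a positive integer $M$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
0<\left|\frac{dM}{g^s}-c\right|<\frac1y
\end{equation}
for some positive integers $c,s,d$ with $d\le Q^2$.

\begin{lem}\label{lem:structure}
All but $O(x/(\log x)^{2/3})$ integers $n\le x$ belong to $\A$. Furthermore, each cell can be assigned a positive integer $M$, not divisible by $g$, so that all but $O(x/\log x)$ elements $n=mpq$ of $\A$ satisfy
\[ f(n)^*=Mp_jq_j,\qquad\text{with $M$ not resonant.} \]
\end{lem}

\begin{proof}
Let $\B$ consist of
\begin{enumerate}
\item the squares of the primes exceeding $y$,
\item the $b\in(\sqrt x,x]$ with $P(b)\le y_0$,
\item for $1\le i\le j$, the $b\in[y_{i-1}-1,x^2]$ with $P(b)\le y_i$,
\item the resonant integers up to $x^2$.
\end{enumerate}
Given $c,s,d$, there are at most $2g^s/y$ solutions $M$ of \eqref{eq:resonant}, and each has $M\ge cg^s/(2d)$. So the integers in (iv) have reciprocal sum $O(Q^4(\log x)^2/y)$. Using \eqref{eq:smooth} for (ii) and (iii), we find that $R(\B)\le\exp(-(\log x)^{c_0})$ for some $c_0=c_0(j)>0$. Call $n\le x$ \emph{typical} if $F(n)$ has no divisor in $\B$ for any of the functions $F$ in Lemma \ref{lem:preimage}. By that lemma with $T=\xi^2$, all but $O(x/\log x)$ integers $n\le x$ are typical.

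By (ii), the number of typical $n$ with at most one prime factor above $y_0$, counted with multiplicity, is
\[ \ll\sqrt x+\frac x{\log x}\sum_{P(b)\le y_0}\frac1b\ll\frac x{(\log x)^{2/3}}. \]
By (i), every other typical $n$ has the form $mpq$ with $p>q>\max\{P(m),y_0\}$. Suppose inductively that $p_{i-1}>y_{i-1}$ and $p_{i-1}\mid F_{i-1}(n)$. By (i), $p_{i-1}\parallel F_{i-1}(n)$, and so $p_{i-1}+\epsilon_i\mid F_i(n)$. Hence $p_i\mid F_i(n)$, and $p_i>y_i$ by (iii). Thus $p$ is admissible, and likewise $q$. This proves the first assertion.

Given a cell, put $M_0=m$ and
\[ M_i=\begin{cases}f_i(M_{i-1})a_ib_i&\text{if }f_i\ne\lambda,\\ \lcm[\lambda(M_{i-1}),a_i,b_i]&\text{if }f_i=\lambda.\end{cases} \]
We claim that each typical $n$ in the cell has $F_i(n)=M_ip_iq_i$, with the three factors pairwise coprime. This holds for $i=0$; assume it for $i-1$. If $f_i\ne\lambda$, the formula follows from multiplicativity and the coprimality from (i). If $f_i=\lambda$, apply (i) to
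\[ \phi(F_{i-1}(n))=\phi(M_{i-1})a_ib_ip_iq_i. \]
We see that $p_i\ne q_i$ and that neither prime divides $\lambda(M_{i-1})a_ib_i$. So the claim follows from $F_i(n)=\lcm[\lambda(M_{i-1}),a_ip_i,b_iq_i]$.

Take $M=M_j^*$. As $p_j,q_j>g$, a typical $n$ in the cell has $f(n)^*=Mp_jq_j$. Since $M\mid f(n)$, (iv) shows that $M$ is not resonant.
\end{proof}

\subsection{Counting trailing zeros}
We write $\E$ for the average over $n\le x$, and we often suppress the argument $n$. The goal of this subsection is the following estimate.

\begin{prop}\label{prop:Z}
As $x\to\infty$, we have $\E\log f\sim\log x$ and
\[ \frac{Z(x)}x\sim\begin{cases}\kappa_g\,\xi^r/r!&\text{if }r\ge1,\\ j\log\xi/\log q_g&\text{if }r=0.\end{cases} \]
\end{prop}

We compare $v_\ell(f)$ with additive functions. This method is familiar from work on the iterates of $\phi$ and $\lambda$; see \cite{EGPS,BKW,MP}, and see \cite{DKK} for the repeated prime factors of the iterates of $\phi$. We give the details because we need mixed compositions and convergence in mean.

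Let $\gamma_i$ be the completely multiplicative function with $\gamma_i(p)=p+\epsilon_i$. Put $G_0(n)=n$ and $G_i=\gamma_i\circ G_{i-1}$. For $n\le x$, every prime factor of $G_i(n)$ is at most $x$. For $\epsilon=\pm1$, the Brun--Titchmarsh inequality gives
\begin{equation}\label{eq:BT}
\sum_{\substack{p\le x\\ d\mid p+\epsilon}}\frac1p\ll\frac\xi{\phi(d)}\qquad(d\ge1).
\end{equation}
Set $v_{q,q'}=v_qv_{q'}$ when $q\ne q'$, and $v_{q,q}=v_q(v_q-1)$. Summing \eqref{eq:BT} over the relevant moduli, we get
\begin{equation}\label{eq:BT2}
\sum_{p\le x}\frac{v_q(p+\epsilon)}p\ll\frac\xi q,\qquad\sum_{p\le x}\frac{v_{q,q'}(p+\epsilon)}p\ll\frac\xi{qq'}.
\end{equation}
Now $v_q(G_i)=\sum_pv_p(G_{i-1})v_q(p+\epsilon_i)$, and
\[ v_{q,q'}(G_i)=\sum_pv_p(G_{i-1})v_{q,q'}(p+\epsilon_i)+\sum_{p,p'}v_{p,p'}(G_{i-1})v_q(p+\epsilon_i)v_{q'}(p'+\epsilon_i). \]
So by induction, for $0\le i\le j$,
\begin{equation}\label{eq:moments}
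\E v_q(G_i)\ll\frac{\xi^i}q,\qquad\E v_{q,q'}(G_i)\ll\frac{\xi^{2i}}{qq'}.
\end{equation}
Define a metric by $\rho(u,u')=\sum_q|v_q(u)-v_q(u')|\log q$, and let $\rho_i=\rho(F_i,G_i)$. Thus $\rho_0=0$.

\begin{lem}\label{lem:model}
For $1\le i\le j$, we have $\E\rho_i\ll\xi^i\log\xi$. If $f_i\ne\lambda$, then $\E\rho_i\ll\xi^{i-1}\log\xi$.
\end{lem}

\begin{proof}
Let $\psi_i$ be the logarithm of the largest squarefull divisor of $G_i$. By \eqref{eq:moments},
\[ \E\psi_i\ll\sum_q\min\left\{\frac{\xi^i}q,\frac{\xi^{2i}}{q^2}\right\}\log q\ll\xi^i\log\xi\qquad(0\le i\le j). \]
We use induction on $i$. Write $F_{i-1}=cu$ and $G_{i-1}=cu'$, where $c$ is the product of the primes dividing both numbers exactly once. Comparing exponents gives $\log(uu')\le3\rho_{i-1}+2\psi_{i-1}$. Let $a=f_i$ if $f_i\ne\lambda$, and $a=\phi$ otherwise. Then $a(F_{i-1})=\gamma_i(c)a(u)$ and $G_i=\gamma_i(c)\gamma_i(u')$. Therefore
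\[ \E\rho(a(F_{i-1}),G_i)\le2\,\E\log(uu')\ll\xi^{i-1}\log\xi. \]
This settles the case $f_i\ne\lambda$. If $f_i=\lambda$, then $F_i$ divides $\phi(F_{i-1})$ and has the same prime factors. So $\rho(F_i,\phi(F_{i-1}))\le\rho(\phi(F_{i-1}),G_i)+\psi_i$, and the triangle inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:progression}
For $1\le i\le j$ and $d\ge1$, put
\[ A_{i,d}=\sum_{q:\ d\mid q+\epsilon_i}v_q(G_{i-1}),\qquad\mu_i=\frac{\xi^i}{\phi(d)}. \]
\begin{enumerate}
\item Uniformly in $d$, we have $\E A_{i,d}\ll\mu_i$.
\item If $d$ is fixed, then $\E|A_{i,d}-\mu_i/i!|=o(\mu_i)$.
\item If $d=o(\xi^i)$, then $A_{i,d}(n)>0$ for all but $o(x)$ integers $n\le x$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:BT} and \eqref{eq:moments}. For the rest, we may assume that $d\le\xi^j$. Let $h_1$ be the completely additive function with $h_1(p)=\one_{d\mid p+\epsilon_i}$, and put $h_{k+1}=h_k\circ\gamma_{i-k}$ for $1\le k<i$. Each $h_k$ is completely additive, $0\le h_k(p)\ll\log p$, and $h_i=A_{i,d}$. Set
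\[ S_k(t)=\sum_{p\le t}\frac{h_k(p)}p,\qquad V_k=\sum_{p\le x}\frac{h_k(p)^2}p. \]
With $\epsilon=\epsilon_{i-k}$, we have
\begin{equation}\label{eq:recursion}
h_{k+1}(p)=\sum_qv_q(p+\epsilon)h_k(q).
\end{equation}
By \eqref{eq:BT2}, $S_{k+1}(t)\ll S_k(t)\log\log t$ for large $t$, and $V_{k+1}\ll\xi V_k+\xi S_k(x)^2$. Starting from \eqref{eq:BT}, we deduce that
\begin{equation}\label{eq:SV}
S_k(x)\ll\mu_k,\qquad S_k((\log x)^3)=o(\mu_k),\qquad V_k\ll\mu_k+\mu_k^2/\xi.
\end{equation}

We claim that, uniformly for $3\le t\le x$,
\begin{equation}\label{eq:claim}
S_k(t)\ge\frac{(\log\log t)^k}{k!\,\phi(d)}+o(\mu_k),\qquad\text{with equality if $d$ is fixed.}
\end{equation}
By \eqref{eq:SV}, we may suppose that $t>(\log x)^3$. The case $k=1$ follows from the Siegel--Walfisz theorem applied to the primes above $(\log x)^3$.

To pass from $k$ to $k+1$, first retain in \eqref{eq:recursion} only the primes $q$ with $\log x<q\le p^{1/3}$, each counted once. Since $h_k(q)\ll\log q$, the Bombieri--Vinogradov theorem gives
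\[ \sum_{p\le u}\ \sum_{\substack{q\mid p+\epsilon\\ \log x<q\le p^{1/3}}}h_k(q)=\sum_{\log x<q\le u^{1/3}}\frac{h_k(q)}{q-1}\int_{q^3}^u\frac{dv}{\log v}+O\left(\frac u{(\log u)^{j+1}}\right) \]
for $u\ge(\log x)^3$. By partial summation, the retained terms contribute
\[ \int_{(\log x)^3}^t\Bigg(\sum_{\log x<q\le u^{1/3}}\frac{h_k(q)}{q-1}\Bigg)\frac{du}{u\log u}+O(\xi^{-j}) \]
to $S_{k+1}(t)$. The inner sum is $S_k(u^{1/3})+o(\mu_k)$, and $\xi^{-j}=o(\mu_{k+1})$. Inserting \eqref{eq:claim} and integrating proves the lower bound for $k+1$.

For fixed $d$, equality follows once we show that the omitted terms contribute $o(\xi^{k+1})$. By \eqref{eq:BT2}, those with $q\le\log x$ contribute $O(\xi S_k(\log x))$, and those with $q>\log x$ and $q^2\mid p+\epsilon$ contribute $O(\xi S_k(x)/\log x)$. Finally, $p+\epsilon$ has at most three prime factors $q>p^{1/3}$, counted with multiplicity. By Cauchy--Schwarz and \eqref{eq:BT2}, these contribute $O(\xi^{1/2}(\xi V_k)^{1/2})=O(\xi^{k+1/2})$. This proves \eqref{eq:claim}.

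The Tur\'an--Kubilius inequality gives $\E|h_i-S_i(x)|^2\ll V_i$. In both (ii) and (iii) we have $\mu_i\to\infty$, so that $V_i=o(\mu_i^2)$. Both assertions now follow from \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
We have $|\log G_i-\log G_{i-1}|\ll\sum_qv_q(G_{i-1})/q$ and $|\log f-\log G_j|\le\rho_j$. So \eqref{eq:moments} and Lemma \ref{lem:model} give $\E\log f\sim\log x$.

Fix a prime $\ell\mid g$. Let $H(n)$ be the largest value of $v_\ell(q+\epsilon_{i+1})$ with $0\le i<j$ and $q\mid G_i(n)$, and let $H(1)=0$. By Lemma \ref{lem:progression}(i), $H\ge k$ for a proportion $O(\xi^j/\ell^k)$ of the $n\le x$. Hence
\begin{equation}\label{eq:H}
\E\max\left\{0,H-\frac{j\log\xi}{\log\ell}\right\}\ll1.
\end{equation}
We claim that
\begin{equation}\label{eq:outer}
v_\ell(F_r)-2j\le v_\ell(f)\le v_\ell(F_r)+2\rho_r+H.
\end{equation}
Recall that $f_{r+1}=\dots=f_j=\lambda$, and that
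\[ v_\ell(m)-2\le v_\ell(\lambda(m))\le\max\Big\{v_\ell(m),\ \max_{q\mid m}v_\ell(q-1)\Big\}. \]
So it suffices to bound $v_\ell(q-1)$ when $q\mid F_i$ and $r\le i<j$. Such a $q$ is reached from a prime $q'\mid F_r$ in at most $i-r$ steps, each leading from a prime $p$ to a prime factor of $p-1$. If $q'\mid G_r$, then $q$ divides one of $G_r,\dots,G_i$, and so $v_\ell(q-1)\le H$. Otherwise $v_\ell(q-1)\le2\log q'\le2\rho_r$. This proves \eqref{eq:outer}.

Suppose that $r\ge1$. By \eqref{eq:H}, \eqref{eq:outer}, and Lemma \ref{lem:model}, we have $\E|v_\ell(f)-v_\ell(G_r)|=o(\xi^r)$. Also $v_\ell(G_r)=\sum_{k\ge1}A_{r,\ell^k}$ and $\sum_{k\ge1}1/\phi(\ell^k)=\ell/(\ell-1)^2$. Parts (i) and (ii) of Lemma \ref{lem:progression}, with dominated convergence in $k$, give
\begin{equation}\label{eq:mean1}
\E\left|v_\ell(f)-\frac\ell{(\ell-1)^2}\cdot\frac{\xi^r}{r!}\right|=o(\xi^r).
\end{equation}

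Suppose instead that $r=0$. By induction, every prime dividing $G_i$ divides $F_i$. Let $\ell^k$ be the largest power of $\ell$ not exceeding $\xi^j/\log\xi$. By Lemma \ref{lem:progression}(iii), for all but $o(x)$ integers $n\le x$ some prime $q\equiv1\pmod{\ell^k}$ divides $F_{j-1}(n)$, and then $v_\ell(f(n))\ge k$. In the other direction we have \eqref{eq:H} and \eqref{eq:outer}, where now $\rho_0=0$ and $\E v_\ell(F_0)\ll1$. Thus
\begin{equation}\label{eq:mean0}
\E\left|v_\ell(f)-\frac{j\log\xi}{\log\ell}\right|=o(\log\xi).
\end{equation}
Since $z(m)=\min_{\ell^e\parallel g}\lfloor v_\ell(m)/e\rfloor$, the proposition follows from \eqref{eq:mean1} and \eqref{eq:mean0}.
\end{proof}

\section{Proof of Theorems \ref{thm:zeros} and \ref{thm:main}}\label{sec:proofs}

Isolating a large prime factor of $n$ is a known device for exponential sums involving $\phi$; see Banks and Shparlinski \cite{BS}. Lemma \ref{lem:structure} gives us two prime variables, and this allows us to treat the sets $\Pp_\tau$, about which we know only upper bounds.

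Call a cell \emph{good} if its integer $M$ is at most $x^2$ and is not resonant. Fix a good cell $\Cc$, with weight $W$ and with $m,\tau,\tau',X,Y$ as in \S\ref{sec:arith}. Note that $y/2<X,Y\le x$. Put $L=L(MXY)\ll\log x$, and for $1\le s\le L$ let
\[ \Delta_s=\min\{2^s,\ 2^{L-s},\ (\log x)^{13}\}. \]
It is essential that the next estimate loses no power of $\log x$.

\begin{lem}\label{lem:bilinear}
Let $1\le s\le L$ and $1\le h\le\Delta_s^{1/2}$. For any $\Pp\subset\Pp_\tau$ and $\Pp'\subset\Pp_{\tau'}$,
\[ \Sigma:=\sum_{t\in\Pp}\sum_{u\in\Pp'}e\left(\frac{hMtu}{g^s}\right)\ll W\Delta_s^{-1/4}. \]
\end{lem}

\begin{proof}
Let $\beta=hM/g^s$. By Dirichlet's theorem, there are coprime integers $c\ge0$ and $1\le d\le XY/Q$ with $|d\beta-c|\le Q/(XY)$.

Suppose first that $d>Q$. Cauchy--Schwarz and Vinogradov's lemma give
\[ |\Sigma|^2\ll XY\sum_{|k|\le Y}\min\{X,\|k\beta\|^{-1}\}\ll XY\left(\frac Yd+1\right)(X+d\log d). \]
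Hence $\Sigma\ll XYQ^{-1/2}\log x$. As $W\ge XY/(\log x)^{2j+2}$, we get $\Sigma\ll W(\log x)^{-4}$, which suffices.

Now suppose that $d\le Q$. Then $dh\le Q^2$ and $|dhM/g^s-c|\le Q/(XY)<1/y$. Since $M$ is not resonant, either $\beta=c/d$ or $c=0$.

If $\beta=c/d$, then $d\mid g^s$. As $g\nmid M$, there is a prime power $\ell^e\parallel g$ with $v_\ell(M)<e$. So the reduced denominator of $M/g^s$ is at least $\ell^{es-e+1}\ge2^s$, and $d\ge2^s/h\ge\Delta_s^{1/2}$. By Lemma \ref{lem:sieve}, each class modulo $d$ contains $O(W(\tau)/d)$ elements of $\Pp$ and $O(W(\tau')/d)$ elements of $\Pp'$. The matrix $(e(ctu/d))_{t,u\bmod d}$ has operator norm $\sqrt d$. Therefore
\[ \Sigma\ll\sqrt d\cdot\frac{W(\tau)}{\sqrt d}\cdot\frac{W(\tau')}{\sqrt d}\le W\Delta_s^{-1/4}. \]

If $c=0$, put $B=\beta XY$. Then $Q\ge B\ge g^{L-1-s}\ge\Delta_s/g$. When $B<1$, the trivial bound $\Sigma\ll W$ is enough. Otherwise we use the double large sieve \cite[Lemma 2.4]{BI}: for finitely many real numbers with $|x_t|\le A$ and $|y_u|\le A'$,
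\begin{multline*}
\Big|\sum_{t,u}e(x_ty_u)\Big|^2\ll(1+AA')\cdot\#\{(t,t'):|x_t-x_{t'}|\le1/A'\}\\ \times\#\{(u,u'):|y_u-y_{u'}|\le1/A\}.
\end{multline*}
Take $x_t=t/X$, $y_u=Bu/Y$, $A=2$, and $A'=2B$. By Lemma \ref{lem:sieve}, applied to intervals of lengths $X/B$ and $Y/B$, the two counts are $O(W(\tau)^2/B)$ and $O(W(\tau')^2/B)$. So $\Sigma\ll WB^{-1/2}\ll W\Delta_s^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:onecell}
For any numbers $\theta_n\in[0,1)$, we have
\[ \sum_{n=mpq\in\Cc}\delta(Mp_jq_j,\theta_n)\ll W. \]
\end{lem}

\begin{proof}
Write $t=p_j$ and $u=q_j$, so that $p=\Lambda_0(t)$ and $q=\Lambda_0'(u)$ for increasing linear forms $\Lambda_0,\Lambda_0'$. The elements of $\Cc$ correspond to the pairs $(t,u)\in\Pp_\tau\times\Pp_{\tau'}$ with
\begin{equation}\label{eq:cutoffs}
m\Lambda_0(t)\Lambda_0'(u)\le x,\qquad\Lambda_0(t)>\Lambda_0'(u),\qquad\Lambda_0'(u)>P(m).
\end{equation}
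In particular, $\#\Cc\ll W$.

Fix $s\le L$, and put $\Delta=\Delta_s$ and $K=\lceil\Delta^{1/12}\rceil$. Cut $[X,2X)\times[Y,2Y)$ into a $K\times K$ grid of congruent rectangles. By Lemma \ref{lem:sieve}, each contains $O(W/K^2)$ pairs. The boundaries of the first two conditions in \eqref{eq:cutoffs} are monotone curves, and so they meet $O(K)$ rectangles. The third condition involves $u$ alone. So in every other rectangle the pairs satisfying \eqref{eq:cutoffs} form a product set, to which Lemma \ref{lem:bilinear} applies. Thus, for $1\le h\le\Delta^{1/2}$,
\[ \sum_{n\in\Cc}e\left(\frac{hMtu}{g^s}\right)\ll\frac WK+K^2W\Delta^{-1/4}\ll W\Delta^{-1/12}. \]
By the Erd\H{o}s--Tur\'an inequality, the number of $n\in\Cc$ for which $Mtu/g^s$ lies in a given arc $J$ of $\mathbb R/\mathbb Z$ is $|J|\cdot\#\Cc+O(W\Delta^{-1/13})$. Since $0\le\theta_n/g^s<1/\Delta$, enlarging and shrinking $I$ by $1/\Delta$ gives
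\[ \sum_{n\in\Cc}\left(\one_I\left(\left\{\frac{Mtu+\theta_n}{g^s}\right\}\right)-|I|\right)\ll W\Delta_s^{-1/13}. \]
Now $\sum_{s\le L}\Delta_s^{-1/13}\ll1+L/\log x\ll1$. Also $L\le L(Mtu)\le L+2$, so the terms with $s>L$ contribute $O(W)$.
\end{proof}

\begin{prop}\label{prop:key}
Uniformly in $I$ and in the numbers $\theta_n\in[0,1)$,
\[ \sum_{n\le x}\delta(f(n)^*,\theta_n)\ll x. \]
\end{prop}

\begin{proof}
By Lemma \ref{lem:digits} with $T=\xi^2$, all but $O(x/\log x)$ of the terms are $O((\log x)^{3/5})$. Every term is $O(\log x)$. So by Lemma \ref{lem:structure}, the $n\notin\A$ contribute $O(x(\log x)^{3/5-2/3}+x)=O(x)$.

Every member of a cell that is not good is among the $O(x/\log x)$ exceptions in the second part of Lemma \ref{lem:structure}. So at a cost of $O(x)$, we may discard those cells and replace $f(n)^*$ by $Mp_jq_j$ throughout the good ones. Lemmas \ref{lem:onecell} and \ref{lem:cells} bound the resulting sum by $O(x)$.
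\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Suppose that the $N$th digit of $\alpha_f$, or of $\alpha_f^*$, belongs to the $x$th block. In either case, Proposition \ref{prop:Z} gives
\begin{equation}\label{eq:N}
N\sim\frac{x\log x}{\log g},
\end{equation}
so that $x\asymp N/\log N$. The bound for $D_N(\alpha_f^*)$ follows from \eqref{eq:blocks} and Proposition \ref{prop:key}.

Turning to $\alpha_f$, observe that
\[ \delta(m,\theta)=\sum_{s=1}^{z(m)}\left(\one_I(\theta/g^s)-|I|\right)+\delta(m^*,\theta/g^{z(m)}). \]
So \eqref{eq:blocks} and Proposition \ref{prop:key} yield, uniformly in $I$,
\begin{equation}\label{eq:final}
\#\{0\le i<N:\{g^i\alpha_f\}\in I\}-N|I|=\sum_{n\le x}\sum_{s=1}^{z(f(n))}\left(\one_I(\theta_n/g^s)-|I|\right)+O(x).
\end{equation}
Let $I$ consist of the numbers whose expansions begin with $\w$. For $s\ge k$, the point $\theta_n/g^s$ lies in $I$ exactly when $\w=00\cdots0$. The terms with $s<k$ contribute $O(kx)$, and \eqref{eq:second} follows.
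\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:final}, $ND_N(\alpha_f)\le Z(x)+O(x)$. Taking $I=[0,g^{-k})$ there gives $ND_N(\alpha_f)\ge(1-g^{-k})Z(x)-O(kx)$. Since $k$ is arbitrary and $Z(x)/x\to\infty$, we conclude that $D_N(\alpha_f)\sim Z(x)/N$. Now apply Proposition \ref{prop:Z} and \eqref{eq:N}.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{The exponent in Theorem \ref{thm:sparse}}
Take $g=2$ and $f=\phi$. Let $\Ss$ be the set of primes $p$ having more than $\frac{\log p}{2\log2}+\sqrt{\log p}$ binary digits equal to $1$. By the central limit theorem for the digit sums of primes \cite{BK}, $\Ss$ contains a positive proportion of all primes. Since $\phi(p)=p-1$, counting ones shows that $D_N(\alpha_{\phi,\Ss})\gg(\log N)^{-1/2}$. So the power of $\log x$ in Theorem \ref{thm:sparse} cannot be improved in general.

\subsection{The Copeland--Erd\H{o}s hypothesis}
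One might hope that Theorem \ref{thm:sparse} extends to every set with $x^{1-o(1)}$ elements up to $x$. For $f=\lambda$, this is incompatible with the following statement, a proof of which is given in the recent preprint \cite{openai}: for each fixed $\eta>0$,
\begin{equation}\label{eq:shifted}
\#\{2t<p\le5t:P(p-1)\le t^\eta\}\ge t^{1-o(1)}\qquad(t\to\infty).
\end{equation}
We use \eqref{eq:shifted} only here. The construction adapts that of Erd\H{o}s \cite{erdos35} for popular values of $\phi$.

\begin{prop}
Assume \eqref{eq:shifted}. There is a set $\Ss$ with $\#\Ss\cap[1,x]=x^{1-o(1)}$ for which $\alpha_{\lambda,\Ss}$ is not $g$-normal.
\end{prop}

\begin{proof}
By Linnik's theorem, there is a constant $C$ such that for each $k\ge1$ some prime $q\equiv1\pmod{g^k}$ has $q\le g^{Ck}$. Let $\Ss$ be the set of $n$ with
\[ z(\lambda(n))\ge\max\left\{\sqrt{\log n},\ \frac{L(\lambda(n))}{C+2}\right\}. \]
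Fix $A>2$, and put $t=(\log x)^A$ and $\eta=1/(2A)$. For the primes counted in \eqref{eq:shifted}, the numbers $p-1$ have a common multiple $B\le(5t)^{\sqrt{\log x}}$. Let $k=\lfloor(\log x)^{2/3}\rfloor$, choose $q$ as above, and put $h=\lfloor\log(x/q)/\log(5t)\rfloor$. If $n$ is the product of $q$ and $h$ distinct primes from \eqref{eq:shifted}, then $n\le x$, $g^k\mid\lambda(n)$, and $\lambda(n)\le qB\le g^{(C+1)k}$. Hence $n\in\Ss$. There are at least $(t^{1-o(1)}/h)^h\ge x^{1-1/A-o(1)}$ such $n$. As $A$ is arbitrary, $\Ss$ has the stated size.

The trailing zeros make up at least a proportion $1/(C+2)$ of each block of $\alpha_{\lambda,\Ss}$, and their number tends to infinity. So every word consisting of zeros has upper frequency at least $1/(C+2)$, which rules out normality.
\end{proof}

\subsection{What happens along the primes?}
When $j=1$, we have $f(p)=p\pm1$, and by \cite{NS97} the word frequencies in $0.f(2)f(3)f(5)\ldots$ have error $O(1/\log N)$. For $j\ge2$ we expect the discrepancy to be $(\log N)^{-1+o(1)}$, but we can prove only the bound of Theorem \ref{thm:sparse}. One can start the two chains from the largest prime factors of $p+\epsilon_1$. The requirement that $p$ be prime then ties the variables $t$ and $u$ together, and Lemma \ref{lem:bilinear} no longer applies.

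\end{document}
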